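\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb R}\def\C{\mathbb C}\def\K{\mathbb K}
\def\Kb{\overline{\K}_1}
\def\g{\gamma}\def\ka{\kappa}\def\ve{\varepsilon}\def\vp{\varphi}\def\pa{\partial}
\def\cN{\mathcal N}\def\cH{\mathcal H}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cG{\mathcal G}
\def\gM{\mathfrak M}\def\gA{\mathfrak A}\def\gm{\mathfrak m}
\def\ol{\overline}\def\wt{\widetilde}\def\wh{\widehat}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[Distribution of resonances for fourth order operators]
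{Sharp distribution of resonances for fourth order operators on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the resonances of $\pa^4+2\pa p\pa+q$ on the half-line for arbitrary real integrable coefficients whose support ends at a point $\g$. We prove a Weyl law on the second and fourth sheets and find all possible scaling limits of the resonances on the third sheet. It follows that the counting function lies asymptotically between $(4-\gm)\g r/\pi$ and $(4+\gm)\g r/\pi$, where $1.378<\gm<1.395$, and both bounds are attained. In particular, the upper bound $4\g r/\pi$ stated by Badanin and Korotyaev fails in general. The possible exact densities fill the interval $[(2+\sqrt2)\g/\pi,\,4\g/\pi]$, and the largest one occurs for almost all coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

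\subsection{Introduction}
Let $H$ be the self-adjoint operator on $L^2(\R_+)$ defined, in the sense of forms, by
\begin{equation}\label{H}
H=H_0+V,\qquad H_0=\pa^4,\qquad V=2\pa p\pa+q,\qquad y(0)=y''(0)=0,
\end{equation}
where $\pa=d/dx$. The Euler-Bernoulli operator of a beam reduces to this form by a change of variables. For $\g>0$ we denote by $\cH(\g)$ the set of pairs of real functions $p,q\in L^1(\R_+)$ with
$$
\sup(\supp p\cup\supp q)=\g .
$$
Our aim is to determine how the resonances of $H$ can be distributed when $(p,q)\in\cH(\g)$ and nothing else is assumed.

\subsection{Schr\"odinger operators}
In the second order case there is only one answer. If the support of an integrable potential ends at $\g$, then the number of resonances in the disc $|k|<r$ is $\frac{2\g r}{\pi}(1+o(1))$, and all but $o(r)$ of them lie in arbitrarily small angles about the real axis. This is Zworski's theorem \cite{Z87}, see also \cite{F97}, \cite{K04}, \cite{S00}. We shall see that it has an exact analogue on two of the three non-physical sheets of $H$, but not on the remaining one.

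\subsection{Determinant}
Write the spectral parameter as $k^4$. The four sheets correspond to the open quadrants
$$
\K_j=i^{j-1}\K_1,\qquad \K_1=\{k:0<\arg k<\tfrac\pi2\},\qquad j=1,2,3,4,
$$
and $\K_1$ is the physical one. Following Badanin and Korotyaev \cite{BK17}, we put
$$
D(k)=\det(I+V_2R_0(k)V_1),\qquad R_0(k)=(H_0-k^4)^{-1},\qquad k\in\K_1,
$$
where $V_1=(\pa|2p|^{1/2},|q|^{1/2})$, $V_2=((2p)^{1/2}\pa,q^{1/2})^\top$ and $p^{1/2}=|p|^{1/2}\operatorname{sign}p$. By \cite[Proposition 1.1]{BK17}, the functions $kV_2R_0(k)V_1$ and $kD(k)$ extend to entire functions, and
\begin{equation}\label{basic}
D(i\bar k)=\ol{D(k)},\qquad\qquad D(k)=1+O(k^{-1})\quad\text{as }|k|\to\infty,\ k\in\Kb .
\end{equation}
The zeros of $D$ outside $\Kb$ are the resonances. Zeros are always counted with multiplicity. Let $\cN(r)$ be the number of zeros of $D$ in the disc $|k|<r$, and let $\cN_2(r)$, $\cN_4(r)$ count those of them which lie in $\K_2$, $\K_4$.

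It is proved in \cite[Theorem 1.3]{BK17} that
\begin{equation}\label{Weyl}
\cN(r)=\frac{4\g r}{\pi}(1+o(1))
\end{equation}
if $p$ is absolutely continuous on $[0,\g]$ and $p(\g-0)\ne0$. For general coefficients, \cite[Theorem 1.2]{BK17} states \eqref{Weyl} as an upper bound and gives no lower bound.

\subsection{Distribution of resonances}
We describe the zeros $\zeta$ of $D$ in the closed third quadrant by the measures
$$
\mu_r=\frac{\pi}{\g r}\sum_{\zeta\in\ol\K_3}\delta_{-\zeta/r}\qquad\text{on }\Kb .
$$
Convergence of measures means convergence against compactly supported continuous functions. Let $\Lim(p,q)$ be the set of limits of $\mu_r$ along sequences $r\to\infty$.

Let $\nu$ be the length measure on $\pa\K_1$. The harmonic measure $\omega_v$ of $\K_1$ at $v\in\K_1$ is given by
\begin{equation}\label{hm}
d\omega_v(k)=\frac{2|k|}{\pi}\,\frac{\Im v^2}{|k^2-v^2|^2}\,d\nu(k),
\end{equation}
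and we put $\omega_v=\delta_v$ for $v\in\pa\K_1$. The balayage of a measure $\mu$ on $\Kb$ is $\Bal\mu=\int\omega_v\,d\mu(v)$. We call $\mu$ symmetric if it is invariant under $k\mapsto i\bar k$. Introduce the class
$$
\gM=\{\text{symmetric positive Radon measures $\mu$ on $\Kb$ with }\Bal\mu=\nu\}.
$$
Finally, let $\gm$ be the supremum of the masses of positive measures $\rho$ on $(0,1]$ such that
\begin{equation}\label{defm}
\frac2\pi\int\frac{s\cosh\sigma}{\sinh^2\sigma+s^2}\,d\rho(s)\le e^{-\sigma/2}\qquad\forall\ \sigma>0 .
\end{equation}
We show in Lemma~\ref{LM} that $1.378<\gm<1.395$. Our first theorem holds for all coefficients.

\begin{theorem}\label{T1}
Let $(p,q)\in\cH(\g)$ and let $r\to\infty$. Then

i) The resonances on the second and fourth sheets satisfy
\begin{equation}\label{N24}
\cN_2(r)=\cN_4(r)=\frac{\g r}{\pi}(1+o(1)).
\end{equation}
All but $o(r)$ of them lie in arbitrarily small angles about $i\R_+$ and $\R_+$.

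ii) Each sequence of radii has a subsequence along which $\mu_r$ converges, and $\Lim(p,q)\subset\gM$.

iii) The counting function satisfies
\begin{equation}\label{bounds}
4-\gm\le\liminf\frac{\pi\cN(r)}{\g r}\le\limsup\frac{\pi\cN(r)}{\g r}\le4+\gm .
\end{equation}

iv) If $\pi\cN(r)/(\g r)$ has a limit, then this limit belongs to $[2+\sqrt2,\,4]$.
\end{theorem}

\noindent{\bf Remark.} In particular, the resonances determine $\g$, and $H$ has infinitely many resonances unless $p=q=0$.

\medskip
The second theorem says that none of the statements ii)--iv) can be improved.

\begin{theorem}\label{T2}
Let $\g>0$. Then

i) There exists $(p,q)\in\cH(\g)$ such that $\Lim(p,q)=\gM$. For this pair
$$
\liminf_{r\to\infty}\frac{\pi\cN(r)}{\g r}=4-\gm,\qquad
\limsup_{r\to\infty}\frac{\pi\cN(r)}{\g r}=4+\gm .
$$

ii) For each $c\in[2+\sqrt2,\,4]$ there exists $(p,q)\in\cH(\g)$ such that $\cN(r)=\frac{c\g r}{\pi}(1+o(1))$.

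In both cases one can take $p\in W^{3,2}(0,\g)$ and $q\in W^{1,2}(0,\g)$ with arbitrarily small norms.
\end{theorem}

\noindent{\bf Remark.} 1) Part i) disproves the estimate $\cN(r)\le\frac{4\g r}\pi(1+o(1))$ of \cite[Theorem 1.2]{BK17}. The Jensen formula does give $\int_1^r\cN(t)\frac{dt}{t}\le\frac{4\g r}{\pi}+O(\log r)$. The passage from this bound to $\cN(r)$ in \cite{BK17} assumes that $r^{-1}\int_1^r\cN(t)\frac{dt}t$ has a limit, which does not follow. The other two estimates of that theorem are not affected.

2) The growth of $D$ in $\K_3$ is governed by the determinant of a $2\times2$ matrix. This determinant can be exponentially small on some scales although the entries are not.

\medskip
Nevertheless, the law \eqref{Weyl} is the typical one.

\begin{theorem}\label{T3}
Let $(p,q)\in\cH(\g)$. Then

i) If $p\le0\le q$ or $q\le0\le p$, then $\mu_r\to\nu$ and \eqref{Weyl} holds.

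ii) Without any sign condition, the same conclusion holds for the pair $(p,q+\alpha{\bf 1}_{[0,\g]})$ for all real $\alpha$ outside a set of Hausdorff dimension zero.
\end{theorem}

\subsection{Euler-Bernoulli operators}
Let $a,b>0$ and let $a-1,b-1\in W^{4,1}(\R_+)$ be compactly supported, with $3a'/a+5b'/b=0$ at $x=0$. Consider the operator $b^{-1}(au'')''$ on $L^2(\R_+,b\,dx)$ with the conditions $u=u''+\frac{a'}{5a}u'=0$ at $x=0$. By \cite[Section 5]{BK17}, the substitution
\begin{equation}\label{Liou}
X=\int_0^x(b/a)^{1/4},\qquad y(X)=a^{1/8}b^{3/8}u(x)
\end{equation}
turns it into an operator \eqref{H}, and this defines its resonances. Theorem 1.5 of \cite{BK17} says that it has an eigenvalue or a resonance unless $a=b=1$. We obtain a quantitative statement.

\begin{corollary}\label{CEB}
Let $x_0=\sup(\supp(a-1)\cup\supp(b-1))>0$. Then the resonances of the Euler-Bernoulli operator satisfy Theorem~\ref{T1} with $\g=\int_0^{x_0}(b/a)^{1/4}dx$.
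\end{corollary}

\subsection{Historical review}
Resonances of higher order operators were studied by Korotyaev \cite{K16} for order three, and by Badanin and Korotyaev for order four on the half-line \cite{BK17} and on the line \cite{BK19}. The asymptotic formulas in the last two papers require a jump of $p$. Densities below the Weyl value are known for quantum graphs \cite{DP11}. For Schr\"odinger operators in higher dimensions, maximal growth of the counting function is a generic property \cite{CH05}, \cite{DV14}, \cite{C26}. Theorem~\ref{T3} ii) is a statement of the same kind.

Several tools used below are borrowed. The finite rank identities \eqref{ids} are a form of identities from \cite[Section 3]{BK17}. Lemma~\ref{LBM} is a fourth order version of the local Borg-Marchenko theorem \cite{S99}, \cite{GS00}, proved by a Phragm\'en-Lindel\"of argument in the spirit of Bennewitz \cite{B01}. Scaling limits of subharmonic functions are the subject of Azarin's theory \cite{A09}. Belov and Gubkin \cite{BG26} recently prescribed subsets of density zero among the resonances of a Schr\"odinger operator by interpolating on clusters with contour integrals. The same device appears in Section~\ref{SS54}. There the prescribed set has positive upper density, and a direct construction of the coefficients takes the place of the characterization of Jost functions used in \cite{BG26}.

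\section{Properties of the free resolvent}

\subsection{Known facts}
We use two facts from function theory.

(A) Let $u_n$ be subharmonic in $\C$ and locally uniformly bounded above, and suppose that $u_n$ does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{loc}$ to a subharmonic function $u$. Along it $\Delta u_n\to\Delta u$ as measures, and $\limsup u_n(k_n)\le u(k)$ whenever $k_n\to k$. See \cite[Theorem 4.1.9]{H83}.

(B) Let $J\not\equiv0$ be bounded and analytic in a half-plane $\Re k>c$. Then there is $\sigma\ge0$ such that $|J(k)|\le Ce^{-\sigma\Re k}$, and $r^{-1}\log|J(rk)|\to-\sigma\Re k$ in $L^1_{loc}(\Re k>0)$ as $r\to\infty$. See \cite{AH49}, \cite[Section 16.1]{H83}.

We also use the Phragm\'en-Lindel\"of principle in a quadrant and the continuity of the indicator of an entire function of exponential type, see \cite{L96}.

\subsection{Resolvent estimates}
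Throughout the paper
$$
k=\xi+i\eta,\qquad\ka=\ka(k)=\min(\xi,\eta),\qquad t=\g-x .
$$
The free resolvent on the line has the kernel $G(x-y)$, where
$$
G(x)=\frac{ie^{ik|x|}-e^{-k|x|}}{4k^3}.
$$
With $x_<=\min(x,y)$ and $x_>=\max(x,y)$, the kernel of $R_0(k)$ is
\begin{equation}\label{R0}
R_0(x,y)=G(x-y)-G(x+y)=\frac{e^{ikx_>}\sin kx_<-e^{-kx_>}\sinh kx_<}{2k^3}.
\end{equation}
Introduce the bilinear form $V[f,g]=\int(-2pf'g'+qfg)\,dx$, and for a kernel $K$ put $(KVf)(x)=V[K(x,\cdot),f]$. For $k\in\Kb\setminus\{0\}$ and $|b|\le\ka$ we equip $C^1[0,\g]$ with the norm
$$
\|f\|_{[b]}=\sup e^{bt}\big(|f|+|f'|/|k|\big).
$$
Since $|G^{(j)}(x)|\le|k|^{j-3}e^{-\ka|x|}$ for $j=0,1,2$, we have
\begin{equation}\label{est}
\begin{gathered}
\|R_0Vf\|_{[b]}+\|GVf\|_{[b]}\le C\Big(\frac{\|p\|_1}{|k|}+\frac{\|q\|_1}{|k|^3}\Big)\|f\|_{[b]},\\
|V[f,g]|\le\big(2|k|^2\|p\|_1+\|q\|_1\big)\|f\|_{[b]}\|g\|_{[-b]},
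\end{gathered}
\end{equation}
with an absolute constant $C$. Fix $\varrho>0$ such that the factor in the first line is at most $\frac12$ for $|k|\ge\varrho$. For such $k\in\Kb$ the operator $I+R_0V$ is invertible, so that $D(k)\ne0$. Define
\begin{equation}\label{defT}
s_1=\sin kx,\quad s_2=\sinh kx,\quad\vp_j=(I+R_0V)^{-1}s_j,\quad T_{ij}=k^{-3}V[s_i,\vp_j].
\end{equation}
The Neumann series shows that $T$ is a symmetric matrix, analytic in $k$.

We also need a normalized version of $T$. Put $e_1(t)=e^{ikt}$, $e_2(t)=e^{-kt}$, and
$$
\wt s_j=e_j(t)-e_j(2\g-t),\qquad\wt\vp_j=(I+R_0V)^{-1}\wt s_j,\qquad A_{ij}=V[\wt s_i,\wt\vp_j].
$$
Then $\wt s_1=-2ie^{ik\g}s_1$ and $\wt s_2=2e^{-k\g}s_2$, and
\begin{equation}\label{stilde}
\|\wt s_j\|_{[\ka]}+\|\wt\vp_j\|_{[\ka]}\le C,\qquad\|\wt s_j-e_j\|_{[-\ka]}\le Ce^{-2\g\ka}.
\end{equation}
Moreover, $e_ie_j=e^{-\tau_{ij}t}$, where
\begin{equation}\label{tau}
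\tau_{11}=-2ik,\quad\tau_{12}=(1-i)k,\quad\tau_{22}=2k,\qquad\tau_{11}\tau_{22}=2\tau_{12}^2=-4ik^2 .
\end{equation}

\section{The scattering matrix and the determinant}

\subsection{Identities for the determinant}

\begin{lemma}\label{LT}
Let $p,q\in L^1$ be supported in $[0,\g]$ and let $k\in\Kb$, $|k|\ge\varrho$. Then

i) The following relations hold, also for complex $p,q$:
\begin{equation}\label{ids}
\begin{gathered}
\frac{D(ik)}{D(k)}=1-iT_{11},\qquad\frac{D(-ik)}{D(k)}=1-T_{22},\\
\frac{D(-k)}{D(k)}=(1-iT_{11})(1-T_{22})-iT_{12}^2,
\end{gathered}
\end{equation}
\begin{equation}\label{estT}
|T_{11}|\le Ce^{2\g\eta},\qquad|T_{22}|\le Ce^{2\g\xi},\qquad|T_{12}|\le Ce^{\g(\xi+\eta)},
\end{equation}
\begin{equation}\label{DA}
e^{-2(1-i)k\g}\,\frac{D(-k)}{D(k)}=-\frac{i\det A}{16k^6}+O(e^{-2\g\ka}).
\end{equation}

ii) If $p,q$ are real and $k>0$, then
\begin{equation}\label{opt}
\Im T_{22}=-\tfrac12|T_{12}|^2 .
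\end{equation}
\end{lemma}

\begin{proof}
i) By \eqref{R0},
$$
R_0(ik)-R_0(k)=-ik^{-3}s_1\otimes s_1,\qquad R_0(-ik)-R_0(k)=-k^{-3}s_2\otimes s_2,
$$
and $R_0(-k)-R_0(k)$ is the sum of these two operators. Since $(I+V_2R_0V_1)^{-1}V_2s_j=V_2\vp_j$, the formula for the determinant of a finite rank perturbation gives \eqref{ids}. The bounds \eqref{estT} follow from \eqref{est} with $b=0$. The last expression in \eqref{ids} equals $1-iT_{11}-T_{22}+i\det T$, and $\det A=-16k^6e^{-2(1-i)k\g}\det T$. This yields \eqref{DA}.

ii) For $k>0$ the functions $s_j$ are real and $\Im R_0=\frac1{2k^3}s_1\otimes s_1$. The number $V[\ol{\vp_2},\vp_2]=k^3T_{22}-V[\ol{R_0V\vp_2},\vp_2]$ is real. Hence $k^3\Im T_{22}=-\frac1{2k^3}|V[s_1,\vp_2]|^2$, which is \eqref{opt}.
\end{proof}

\subsection{Local uniqueness}

\begin{lemma}\label{LBM}
Let $p,q\in L^1$ be supported in $[0,\g]$ and let $0<\beta<\g$. Suppose that $T_{ij}((1+i)\ka)=O(e^{2\beta\ka})$ as $\ka\to+\infty$ for all $i,j$. Then $p=q=0$ a.e.\ on $(\beta,\g)$.
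\end{lemma}

\begin{proof}
Let $f_z$ be the solution of $f''''+2(pf')'+qf=z^4f$ which equals $e^{zx}$ for $x\ge\g$. It is entire in $z$ and satisfies
$$
f_z(x)=e^{zx}-\int_x^\g\big(K(y-x)q(y)f_z(y)-2K'(y-x)p(y)f_z'(y)\big)dy,
$$
where $K(y)=(\sinh zy-\sin zy)/(2z^3)$. Iteration gives, for $|z|\ge1$ and $x\in[0,\g]$,
\begin{equation}\label{Jost}
|f_z(x)-e^{zx}|\le C|z|^{-1}\exp\big(\g\Re z+(\g-x)\max(|\Re z|,|\Im z|)\big).
\end{equation}
Let $k=(1+i)\ka$. For $z=ik$ and $z=-k$ the estimate \eqref{Jost} says that $e^{-zx}f_z(x)\to1$ as $\ka\to\infty$.

The integral equation extends $\vp_j$ to a solution on $\R_+$, which by \eqref{R0} equals $s_j-\frac12(T_{1j}e^{ikx}-T_{2j}e^{-kx})$ for $x\ge\g$. Therefore
$$
\begin{aligned}
2\vp_1&=-i(f_{ik}-f_{-ik})-T_{11}f_{ik}+T_{21}f_{-k},\\
2\vp_2&=f_k-f_{-k}-T_{12}f_{ik}+T_{22}f_{-k}.
\end{aligned}
$$
By \eqref{est} with $b=\ka$ we have $\vp_j(x)=O(e^{\ka x})$. Fix $x\in[\beta,\g]$. The terms containing $T$ are $O(e^{(2\beta-x)\ka})=O(e^{\ka x})$. Hence $f_k(x)$ and $f_{-ik}(x)$ are $O(e^{\ka x})$.

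Thus the entire function $e^{-zx}f_z(x)$ of exponential type is bounded on the four rays $z^4<0$. By the Phragm\'en-Lindel\"of principle it is constant, and the constant is $1$. So $f_z=e^{zx}$ on $(\beta,\g)$, and $2z(p'+zp)+q=0$ there in the sense of distributions for all $z$. This gives $p=q=0$.
\end{proof}

\subsection{Growth on the fourth sheet}
Put $F(k)=D(-ik)/D(k)=1-T_{22}(k)$. By \eqref{opt}, $\Im F\ge0$ on $[\varrho,\infty)$. This sign condition allows us to reflect $F$ into a half-plane.

\begin{lemma}\label{LF}
Let $(p,q)\in\cH(\g)$. Then $r^{-1}\log|F(rk)|\to2\g\xi$ locally in measure on $\K_1$ as $r\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $\varrho\ge1$. On $[\varrho,\infty)$ the function $\phi=\arg(F+i)$ is smooth and takes values in $(0,\pi)$. Put
$$
\Phi(k)=\exp\frac1\pi\int_\varrho^\infty\Big(\frac1{s-k}-\frac1s\Big)\phi(s)\,ds,\qquad\eta>0 .
$$
Both $\Phi$ and $-1/\Phi$ map the upper half-plane into itself. Hence $|\Phi|^{\pm1}\le C|k|^2/\eta$ for $|k|\ge1$. Moreover, $\Phi$ extends continuously to $(\varrho,\infty)$, where $\Phi\ne0$ and $\arg\Phi=\phi$.

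The function $J=(F+i)/\Phi$ is therefore real on $(\varrho,\infty)$ and extends by reflection to $\xi>\varrho$. By \eqref{estT}, $|J|\le C|k|^2e^{2\g\xi}/|\eta|$. Averaging $\log|J|$ over unit discs, we obtain $|J|\le C|k|^2e^{2\g\xi}$ for $\xi>\varrho+1$. We apply (B) to $k^{-2}e^{-2\g k}J$ and find $\alpha\le2\g$ such that
\begin{equation}\label{alpha}
\begin{gathered}
|F+i|\le C|k|^4e^{\alpha\xi}/\eta\quad\text{for }\xi>\varrho+1,\ \eta>0,\\
r^{-1}\log|F(rk)+i|\to\alpha\xi\quad\text{in }L^1_{loc}(\K_1).
\end{gathered}
\end{equation}

Suppose that $\alpha<2\g$, and choose $\beta\in(0,\g)$ with $2\beta>\alpha$. By \eqref{alpha}, the indicator of $kD(-ik)$ is at most $\max(\alpha,0)$ in the directions $0<\arg k<\pi/2$. By continuity this is also true for $\arg k=0$. Thus $T_{22}=O(e^{2\beta k})$ on $[\varrho,\infty)$, and \eqref{opt} gives $T_{12}=O(e^{\beta k})$ there.

By \eqref{basic} and \eqref{ids}, $|T_{12}(i\bar k)|=|T_{12}(k)|$ and $|T_{11}(i\bar k)|=|T_{22}(k)|$. By \eqref{estT}, $T_{22}$ is bounded on the imaginary ray. The Phragm\'en-Lindel\"of principle, applied to $e^{-2\beta k}T_{22}$ and $e^{-\beta(1-i)k}T_{12}$, now gives $T_{ij}((1+i)\ka)=O(e^{2\beta\ka})$ for all $i,j$. By Lemma~\ref{LBM} this contradicts the definition of $\g$.

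Hence $\alpha=2\g>0$, and the constant $i$ can be dropped from \eqref{alpha}.
\end{proof}

\section{Scaling limits and proof of Theorem~\ref{T1}}

\subsection{Limits of the determinant}
Introduce the subharmonic functions
$$
u_r(k)=r^{-1}\log|rkD(-rk)|,\qquad u^0(k)=2\g(\xi_++\eta_+),
$$
where $\xi_+=\max(\xi,0)$.

\begin{lemma}\label{Lu}
Let $(p,q)\in\cH(\g)$. Each sequence $r\to\infty$ has a subsequence along which $u_r\to u$ in $L^1_{loc}(\C)$ and $\mu_r\to\mu$, where $u$ is subharmonic. Moreover,

i) The function $w=u-u^0$ satisfies $w\le0$, $w=0$ outside $\Kb$, and
\begin{equation}\label{Dw}
\Delta w=2\g(\mu-\nu).
\end{equation}

ii) The measures $\frac\pi{\g r}\sum\delta_{-\zeta/r}$, where $\zeta$ runs over the zeros of $D$ in $\K_2\cup\K_4$, converge to the length measure on $\R_-\cup i\R_-$.

iii) $\mu\in\gM$.
\end{lemma}

\begin{proof}
i), ii) By \eqref{basic}, \eqref{ids} and \eqref{estT}, $u_r\le u^0+o(1)$ locally uniformly, and $u_r\to0$ in $\K_3$. So (A) gives a subsequence with a limit $u\le u^0$. Lemma~\ref{LF} and the symmetry of $D$ show that $u=u^0$ in $\K_2$ and $\K_4$ as well.

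The normalized counting measures of all the points $-\zeta/r$ converge to $\Delta u/(2\g)$. Outside $\Kb$ this is the length measure on $\R_-\cup i\R_-$. It has no atom at $0$, since $u(0)\ge0$ by upper semicontinuity. Also, $\Delta u^0/(2\g)$ is the length measure on $\R\cup i\R$, and $D$ has finitely many zeros in $\Kb$. So it remains to show that the zeros in $\K_2\cup\K_4$ contribute no mass to $\pa\K_1\setminus\{0\}$. By symmetry it suffices to prove that
\begin{equation}\label{few}
\sum_{z\in\K_1:\,F(z)=0}\chi(z/r)=o(r)
\end{equation}
for each $\chi\ge0$ in $C_0^\infty(\{\xi>0\})$ which is even in $\eta$.

Let $\delta>0$ and let $r$ be large. On the real axis $\phi_\delta=\arg(F+i\delta)\in(0,\pi)$ and $\pa_\eta\log|F+i\delta|=-\phi_\delta'$. Green's formula and an integration by parts give
$$
2\pi\sum_{z\in\K_1:\,F(z)=-i\delta}\chi(z/r)
=\int_{\K_1}\log|F(rk)+i\delta|\,\Delta\chi\,d\xi d\eta-\int_0^\infty\phi_\delta(r\xi)\,\pa_\xi\chi(\xi)\,d\xi .
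$$
The last integral is bounded uniformly in $r$ and $\delta$. Let $\delta\to0$. By the Hurwitz theorem, $2\pi$ times the sum in \eqref{few} is at most
$$
\int_{\K_1}\log|F(rk)|\,\Delta\chi\,d\xi d\eta+C=2\g r\int_{\K_1}\xi\,\Delta\chi\,d\xi d\eta+o(r).
$$
Here we used the convergence of $u_r$. The integral on the right vanishes because $\chi$ is even. This proves \eqref{few}.

iii) The symmetry of $\mu$ follows from \eqref{basic}. Let $\Im\lambda<0$ and put $\psi(k)=\Im(\lambda-k^2)^{-1}$. This function is positive on $\Kb$ and harmonic near $\Kb$. Let $\chi\in C_0^\infty(\C)$ be radially non-increasing and equal to $1$ near $0$. Then $\Delta(\psi\chi(\cdot/L))=O(L^{-4})$ on $\Kb$.

Since $u\le u^0$ and $u(0)\ge0$, the mean value inequality gives $\int_{|k|<L}|w|=O(L^3)$. We test \eqref{Dw} against $\psi\chi(\cdot/L)$ and let $L\to\infty$. This gives $\int\psi\,d\mu=\int\psi\,d\nu$.

The function $\psi$ is bounded, so $\int\psi\,d\mu=\int\psi\,d\Bal\mu$. On $\pa\K_1$ it is a multiple of the Poisson kernel in the real variable $k^2$. Thus the images of $\Bal\mu$ and $\nu$ under $k\mapsto k^2$ have the same Poisson integral, and $\Bal\mu=\nu$.
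\end{proof}

\subsection{The extremal problem}

\begin{lemma}\label{LM}
The class $\gM$ has the following properties.

i) $\sup_{\mu\in\gM}\mu(|k|\le1)=2+\gm$ and $\inf_{\mu\in\gM}\mu(|k|<1)=2-\gm$.

ii) $1.378<\gm<1.395$.

iii) If $\mu\in\gM$ and $\mu(|k|<r)=cr$ for all $r>0$, then $\sqrt2\le c\le2$.
\end{lemma}

\begin{proof}
i) Let $\rho_*$ be a symmetric measure on the arc $\{e^{i\theta}:0<\theta<\frac\pi2\}$, and let $2\rho$ be its image under $e^{i\theta}\mapsto s=\sin2\theta$. By \eqref{hm}, the density of $\Bal\rho_*$ at $|k|=e^{\mp\sigma/2}$ is $e^{\pm\sigma/2}$ times the left side of \eqref{defm}. So $\Bal\rho_*\le\nu$ is equivalent to \eqref{defm}, and the supremum of the masses $|\rho_*|$ of such measures is $2\gm$. By the symmetry $k\mapsto1/\bar k$, exactly half of $\Bal\rho_*$ lies in $|k|<1$. If $\Bal\rho_*\le\nu$, the measure $\mu=\rho_*+\nu-\Bal\rho_*$ belongs to $\gM$, and
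$$
\mu(|k|\le1)=2+\tfrac12|\rho_*|,\qquad\mu(|k|<1)=2-\tfrac12|\rho_*| .
$$

Conversely, let $\mu\in\gM$. Sweep its part in $|k|\le1$ onto the boundary of the quarter disc. This preserves the mass and the balayage, and produces a measure $\rho_*$ on the arc and a measure $\beta$ on the two radii. They satisfy $\Bal\rho_*+\beta\le\nu$. Hence $|\beta|\le2-\frac12|\rho_*|$ and $\mu(|k|\le1)=|\rho_*|+|\beta|\le2+\gm$.

Similarly, sweep the part of $\mu$ in $|k|\ge1$ onto the boundary of $\K_1\cap\{|k|>1\}$, and let $\rho_*$ be the resulting measure on the arc. Then $\Bal\rho_*\le\nu$ and $2=\nu(|k|<1)\le\mu(|k|<1)+\frac12|\rho_*|$. This gives $\mu(|k|<1)\ge2-\gm$.

ii) The function $e^{-\sigma/2}\cosh\sigma$ attains its minimum at $\sigma_0=\frac12\log3$. It follows that the point mass $\pi3^{-3/4}=1.3781\ldots$ at $s=1$ satisfies \eqref{defm}.

Now let $\rho$ be any measure satisfying \eqref{defm}. We evaluate \eqref{defm} at $\sigma_0$, and we integrate it over $(0,\sigma_1)$, where $\sinh\sigma_1=\frac15$. This gives
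$$
\int\frac{4s\,d\rho}{1+3s^2}\le\pi3^{-3/4}<1.3782,\qquad
\frac2\pi\int\arctan\frac1{5s}\,d\rho\le2(1-e^{-\sigma_1/2})<0.1892 .
$$
On $(0,1]$ we have $(1+3s^2)\arctan5s\le4s\arctan5$. For $s\ge\frac13$ this is true because $1+3s^2\le4s$. On $(0,0.18]$ and on $[0.18,\frac13]$ it is true because $s^{-1}\arctan5s$ decreases, and both $1.0972\cdot5$ and $\frac43\cdot4.072$ are less than $4\arctan5=5.493\ldots$. Since $\arctan5s+\arctan\frac1{5s}=\frac\pi2$, we obtain
$$
|\rho|\le0.1892+1.3782\cdot\tfrac2\pi\arctan5<1.3944 .
$$

iii) The function $f(k)=\log|1-k^{-4}|$ is the Poisson integral of its boundary values in $\K_1$, and these are $\nu$-integrable. Hence $\int f\,d\mu=\int f\,d\nu$. We have
$$
\int_0^\infty\log|1-s^{-4}|\,ds=\pi,\qquad\int_0^\infty\log(1+s^{-4})\,ds=\sqrt2\,\pi,
$$
and $\log\big|1-|k|^{-4}\big|\le f(k)\le\log(1+|k|^{-4})$. Therefore $c\pi\le2\pi\le\sqrt2\,c\pi$.
\end{proof}

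\begin{proof}[Proof of Theorem~\ref{T1}]
Statements i) and ii) follow from Lemma~\ref{Lu} and the symmetry of $D$. By i),
\begin{equation}\label{Nmu}
\frac{\pi\cN(r)}{\g r}=2+\mu_r(|k|<1)+o(1).
\end{equation}
If $\mu_r\to\mu$ along a sequence, then all limit points of $\mu_r(|k|<1)$ lie between $\mu(|k|<1)$ and $\mu(|k|\le1)$. So Lemma~\ref{LM} i) gives \eqref{bounds}. If \eqref{Nmu} has a limit $c$, then each $\mu\in\Lim(p,q)$ satisfies $\mu(|k|<r)=(c-2)r$ for all $r$. Now Lemma~\ref{LM} iii) gives iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CEB}]
Clearly $p=q=0$ for $X>\g$. Suppose that $p=q=0$ for $X>X_1$. The images of the solutions $u=1$ and $u=x$ under \eqref{Liou} then satisfy $y''''=0$ for $X>X_1$, and for large $X$ they equal $1$ and $X+\text{const}$. Hence $a^{1/8}b^{3/8}=1$ and $dx/dX=1$ for $X>X_1$, so that $a=b=1$ there. Thus $X_1\ge\g$ and $(p,q)\in\cH(\g)$.
\end{proof}

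\section{Prescribed resonances and proof of Theorem~\ref{T2}}

The change $p\mapsto\g^{-2}p(\cdot/\g)$, $q\mapsto\g^{-4}q(\cdot/\g)$ replaces $D(k)$ by $D(\g k)$. We therefore assume in this section that $\g=1$. We write $\wh f(s)=\int_0^\infty f(t)e^{-st}dt$, and $\|\cdot\|$ denotes the norm in $L^2(\R_+)$. A function of $k$ is called symmetric if $f(i\bar k)=\ol{f(k)}$.

\subsection{A family of coefficients}
Fix a real function $\chi\in C^\infty(\R)$ which equals $1$ for $t\le1$ and $0$ for $t\ge\frac32$. For $\ve\in(0,1)$ and a complex function $g$ with $\|g\|<1$ define, for $t\ge0$,
$$
P=\ve\chi(t)\Big(\big(1-\tfrac1{\sqrt2}\big)t^2+\int_0^t(t-s)^2g(s)\,ds\Big),\qquad
W=\frac{\ve\chi(t)}{\sqrt2},
$$
and put $Q=P''+P^2+W$. These functions are extended by zero to $t<0$. Our coefficients are
\begin{equation}\label{pq}
p(x)=P(1-x),\qquad q(x)=Q(1-x),\qquad x\ge0 .
\end{equation}
Their norms in $W^{3,2}(0,1)$ and $W^{1,2}(0,1)$, respectively, are $O(\ve)$. Since $Q(0)\ne0$, we have $(p,q)\in\cH(1)$ for real $g$. The constants are chosen so that the leading term of $\det A$ cancels. Put
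$$
\cD(k,g)=64\ve^{-2}k^8e^{-2(1-i)k}\frac{D(-k)}{D(k)},\qquad g_1=g{\bf 1}_{[0,1]} .
$$

\begin{lemma}\label{LN}
Let $d>0$ and let $\ve>0$ be small enough, depending on $d$. Then for $k\in\K_1$, $|k|>d$ and $\|g\|<1$,
\begin{equation}\label{normal}
\cD=\wh g_1(2k)+\wh g_1(-2ik)+\wh g_1(2k)\wh g_1(-2ik)+\beta(k,g)+\cE_0(k,g).
\end{equation}
Here $\beta$ and $\cE_0$ are analytic in $k$ and $g$, and
$$
|\beta|\le C_d\,\ve|k|^{-1},\qquad|\cE_0|\le C_{d,\ve}|k|^8e^{-2\ka}.
$$
\end{lemma}

\begin{proof}
The constants below may depend on $d$, but not on $\ve,g,k$. For small $\ve$ we can take $\varrho=d$. All Neumann series then converge uniformly, which gives the analyticity.

{\it Step 1. Reduction to the line.} Let $V^\circ$ be the form with the coefficients $P,Q$ on the whole $t$-axis. Put
$$
\vp_j^\circ=(I+GV^\circ)^{-1}e_j,\qquad A^\circ_{ij}=V^\circ[e_i,\vp^\circ_j].
$$
The bound \eqref{est} on the interval $0\le t\le2$ gives $\|\vp_j^\circ\|_{[\ka]}\le C$. Let $G_*(t,t')=G(2-t-t')$. On $[0,1]$ we have
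$$
(I+R_0V)(\wt\vp_j-\vp_j^\circ)=(\wt s_j-e_j)+G_*V\vp_j^\circ+G(V^\circ-V)\vp_j^\circ .
$$
The form $V^\circ-V$ is supported in $t\ge1$. Hence each term on the right is $O(e^{-2\ka})$ in the norm $\|\cdot\|_{[-\ka]}$, and the same is true of $\wt\vp_j-\vp_j^\circ$. By \eqref{est} and \eqref{stilde},
\begin{equation}\label{AA}
\begin{aligned}
A_{ij}-A^\circ_{ij}&=V[\wt s_i,\wt\vp_j-\vp_j^\circ]+V[\wt s_i-e_i,\vp_j^\circ]-(V^\circ-V)[e_i,\vp_j^\circ]\\
&=O(|k|^2e^{-2\ka}).
\end{aligned}
\end{equation}

{\it Step 2. The case $W=0$.} Let $h=-\pa_t^2-P$ and $V^h=h^2-\pa_t^4$. Since $P(0)=P'(0)=0$, the form $V^h$ has the coefficients $P$ and $P''+P^2$. Thus $V^\circ=V^h+W$.

For $\Im z\ge0$ and $|z|\ge d$, the Jost solution $e^{izt}m(t)$ of $h\phi=z^2\phi$ satisfies
$$
m(t)=1-\int_0^\infty\frac{e^{2izs}-1}{2iz}(Pm)(t+s)\,ds .
$$
The integral operator has norm $O(\ve/|z|)$ in the algebra $W^{3,1}(0,2)$. Put $n=m/(1+\frac1{2iz}\int Pm)$ and $\phi(t,z)=e^{izt}n(t)$. Then
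\begin{equation}\label{n}
\|n-1\|_{W^{3,1}(0,2)}\le C\ve/|z| ,
\end{equation}
and for $t\le0$ we have
$$
\phi=e^{izt}+{\sf r}(z)e^{-izt},\qquad{\sf r}(z)=\frac i{2z}\wh{Pn}(-2iz).
$$
The function $P(n-1)$ vanishes at $t=0$ together with its derivative. Three integrations by parts give
\begin{equation}\label{r}
{\sf r}(z)=\frac i{2z}\wh P(-2iz)+O(\ve^2|z|^{-5}).
\end{equation}

The functions $\phi_1=\phi(\cdot,k)$ and $\phi_2=\phi(\cdot,ik)$ solve $h^2\phi=k^4\phi$. Hence $\phi_j+GV^h\phi_j$ solves the free equation on the line. Its form for large $|t|$ shows that it equals $e_j$. Put $A^h_{ij}=V^h[e_i,\phi_j]$. For $t<0$ we obtain
$$
\phi_j=e_j-\frac1{4k^3}\big(iA^h_{1j}e^{-ikt}-A^h_{2j}e^{kt}\big).
$$
Therefore $A^h_{11}=4ik^3{\sf r}(k)$, $A^h_{22}=4k^3{\sf r}(ik)$ and $A^h_{12}=0$. By \eqref{r},
$$
A^h_{jj}=\tfrac12\wh{P''}(\tau_{jj})+O(\ve^2|k|^{-2}).
$$

{\it Step 3. The term $W$.} We use $e_i=\phi_i+GV^h\phi_i$ and $GV^\circ\vp_j^\circ=e_j-\vp_j^\circ$. They give
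$$
A^\circ_{ij}=V^\circ[\phi_i,\vp_j^\circ]+V^h[\phi_i,e_j-\vp_j^\circ]=A^h_{ij}+\int W\phi_i\vp_j^\circ\,dt .
$$
Here $\vp_j^\circ-\phi_j=-(I+GV^\circ)^{-1}GW\phi_j=O(\ve|k|^{-3})$ uniformly on $[0,2]$. One integration by parts and \eqref{n} give $\int W\phi_i\phi_j=\wh W(\tau_{ij})+O(\ve^2|k|^{-2})$. With $U=W+\frac12P''$ we conclude that
$$
A^\circ_{jj}=\wh U(\tau_{jj})+O(\ve^2|k|^{-2}),\qquad A^\circ_{12}=\wh W(\tau_{12})+O(\ve^2|k|^{-2}).
$$
We have $U(0)=\sqrt2\,W(0)=\ve$, and on $(0,1)$ we have $U'=\ve g$ and $W'=0$. Hence
$$
\begin{aligned}
\ve^{-1}\tau_{jj}A^\circ_{jj}&=1+\wh g_1(\tau_{jj})+\beta_{jj}+\ve^{-1}\int_1^2U'e^{-\tau_{jj}t}dt,\\
\sqrt2\,\ve^{-1}\tau_{12}A^\circ_{12}&=1+\beta_{12}+\sqrt2\,\ve^{-1}\int_1^2W'e^{-\tau_{12}t}dt,
\end{aligned}
$$
where the functions $\beta_{ij}=O(\ve/|k|)$ are analytic. The integrals are $O(e^{-2\ka})$, since $\Re\tau_{ij}\ge2\ka$. By \eqref{DA} and \eqref{AA},
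$$
\cD=-4ik^2\ve^{-2}\det A^\circ+O(\ve^{-2}|k|^8e^{-2\ka}).
$$
Using \eqref{tau}, we see that up to an error of the same form
$$
\cD=(1+\wh g_1(\tau_{11})+\beta_{11})(1+\wh g_1(\tau_{22})+\beta_{22})-(1+\beta_{12})^2 .
$$
Since $|\wh g_1(\tau_{jj})|\le1$, this proves \eqref{normal}.
\end{proof}

\subsection{Prescribing the determinant}
Let $\cX$ be the real space of symmetric functions which are bounded and continuous on $\Kb$, analytic in $\K_1$, tend to zero along the ray $\arg z=\frac\pi4$, and have finite norm $\|f\|_\cX=\|f|_{\R_+}\|$. Let $\cY$ be the real space of symmetric analytic functions in $\K_1$ with finite norm
$$
\|E\|_\cY=\sup_{\ka(z)\ge1}|z|^{-8}e^{2\ka(z)}|E(z)| .
$$
For real $g\in L^2(\R_+)$ and for $f\in\cX$ put
$$
Lg(z)=\wh g(2z)+\wh g(-2iz),\qquad Sf(t)=\frac4\pi\int_0^\infty\Im f(\xi)\sin2\xi t\,d\xi .
$$

\begin{lemma}\label{LS}
Let $f\in\cX$. Then $\|Sf\|\le\frac2{\sqrt\pi}\|f\|_\cX$ and $LSf=f$ in $\K_1$.
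\end{lemma}

\begin{proof}
The bound is the Plancherel theorem. Put $g=Sf$ and $\psi=f-Lg$. As $\eta\to0$, the function $\Im Lg(\xi+i\eta)$ tends in $L^2_{loc}(0,\infty)$ to $\int g(t)\sin2\xi t\,dt=\Im f(\xi)$. By the reflection principle, $\psi$ continues analytically across $\R_+$ and is real there. Since $\psi$ is symmetric, it extends to an analytic function on $\C\setminus\{0\}$ with $\psi(iz)=\psi(z)$.

In $\K_1$ we have $|\psi|\le C(1+\ka^{-1/2})$. Averaging over discs of radius $|z|/2$ gives $|\psi(z)|\le C(1+|z|^{-1/2})$. Thus $\psi$ is constant. It tends to zero along the ray $\arg z=\frac\pi4$, so $\psi=0$.
\end{proof}

\begin{proposition}\label{P}
There is a point $k_0=(1+i)d$, $d>0$, such that for each sufficiently small $\ve>0$ there is $\delta_0>0$ with the following property. Let $f\in\cX$ and let $\Pi:\cY\to\cX$ be linear, with $\|f\|_\cX\le\delta_0$ and $\|\Pi\|\le\delta_0$. Then there exist a real function $g$, $\|g\|<1$, and $E\in\cY$ such that
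\begin{equation}\label{presc}
\cD(k_0+z,g)=f(z)+E(z)-\Pi E(z),\qquad z\in\K_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $d\le\frac12$ and let $g$ be real with $\|g\|\le d$. By the Cauchy estimates, $\beta$ and $\cE_0$ are Lipschitz in $g$ on this ball, and their Lipschitz constants obey the bounds of Lemma~\ref{LN} up to a constant factor. The other terms in \eqref{normal} are symmetric. Replacing $\beta$ by $\frac12(\beta(k)+\ol{\beta(i\bar k)})$, and $\cE_0$ likewise, we may assume that these two functions are symmetric too.

With $k=k_0+z$ we rewrite \eqref{normal} as $\cD=Lg+N(g)+\cE(g)$, where
$$
\begin{aligned}
N(g)&=\int_0^1g(t)\Big((e^{-2k_0t}-1)e^{-2zt}+(e^{2ik_0t}-1)e^{2izt}\Big)dt\\
&\qquad+\wh g_1(2k)\wh g_1(-2ik)+\beta,\\
\cE(g)&=\cE_0-\int_1^\infty g(t)(e^{-2zt}+e^{2izt})\,dt .
\end{aligned}
$$
The Fourier and Laplace transforms are bounded in $L^2(\R_+)$, and $|\wh g_1(2k)|\le\|g\|$. Hence $N$ maps the ball $\|g\|\le d$ into $\cX$, with $\|N(0)\|_\cX\le C_d\ve$ and with Lipschitz constant at most $C_0d+C_d\ve$. Here $C_0$ is an absolute constant. The map $\cE$ from this ball to $\cY$ is bounded and Lipschitz, with constants depending on $d$ and $\ve$.

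We choose first $d$, then $\ve$, and then $\delta_0$ small. The map
$$
g\mapsto S\big(f-N(g)-\Pi\cE(g)\big)
$$
is then a contraction of the ball into itself. By Lemma~\ref{LS} its fixed point satisfies $Lg+N(g)=f-\Pi\cE(g)$. This is \eqref{presc} with $E=\cE(g)$.
\end{proof}

\subsection{Exact densities}

\begin{proof}[Proof of Theorem~\ref{T2} ii)]
Let $\vartheta\in[0,1]$. Apply Proposition~\ref{P} with $\Pi=0$ and
$$
f(z)=\delta_1\frac{e^{2i\vartheta z}+e^{-2\vartheta z}}{1+(1-i)z},
$$
where $\delta_1>0$ is small. Let $u,w,\mu$ be any limits given by Lemma~\ref{Lu}. We claim that $w=-2\vartheta\ka$ a.e.\ in $\K_1$.

If $\vartheta<1$, then $f$ dominates $E$ in each closed angle in $\K_1$ which avoids the diagonal, and the claim follows from \eqref{presc}. If $\vartheta=1$, then \eqref{presc} gives $w\le-2\ka$. In this case $u-2\xi$ is subharmonic and non-positive in the angle $-\frac\pi2<\arg k<\frac\pi4$, and it vanishes in $\K_4$. By the maximum principle it vanishes in the whole angle. The claim now follows by symmetry.

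Let $\ell$ be the length measure on the ray $\arg k=\frac\pi4$. By \eqref{Dw}, $\mu=(1-\vartheta)\nu+\sqrt2\,\vartheta\ell$ for every subsequence. By \eqref{Nmu}, $\pi\cN(r)/r\to4-(2-\sqrt2)\vartheta$.
\end{proof}

\subsection{All limit measures}\label{SS54}
By \eqref{hm}, the Green function of $\K_1$ satisfies
\begin{equation}\label{Green}
\cG(k,v)=\log\Big|\frac{k^2-\bar v^2}{k^2-v^2}\Big|
=\frac12\log\Big(1+\frac{8\xi\eta\Im v^2}{|k^2-v^2|^2}\Big)\le\frac{4\xi\eta\Im v^2}{|k^2-v^2|^2},
\end{equation}
and $\cG/(2\pi\ka)$ tends to the density of $\omega_v$ as $k$ approaches $\pa\K_1$. Let $\gA$ be the set of symmetric finite sums $\alpha=\sum c_j\delta_{v_j}$, with $c_j>0$ and $v_j\in\K_1$, for which the density of $\Bal\alpha$ has supremum less than $1$.

\begin{lemma}\label{LA}
i) Each $\mu\in\gM$ is a limit of measures from $\gA$.

ii) For each $\alpha\in\gA$ there exist $c>0$ and a contour $\Gamma\subset\K_1$ surrounding $\supp\alpha$ such that
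\begin{equation}\label{contour}
\frac1\pi\int\cG(k,v)\,d\alpha(v)\le2\ka(k)-c,\qquad k\in\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
i) Let $\mu^\delta,\nu^\delta$ be the translates of $\mu,\nu$ by $(1+i)\delta$, where $\delta>0$. Sweeping first onto the boundary of the translated quadrant, we get $\Bal\mu^\delta=\Bal\nu^\delta$. The function $\min(\xi,\eta,\delta)$ is positive and superharmonic in $\K_1$, and $-\Delta\min(\xi,\eta,\delta)\ge\nu^\delta$. Hence
$$
\frac1{2\pi}\int\cG(k,v)\,d\nu^\delta(v)\le\ka(k).
$$
Divide by $\ka$ and let $k$ tend to the boundary. The Fatou lemma gives $\Bal\mu^\delta\le\nu$.

The restriction of $(1-\delta)\mu^\delta$ to $|k|\le1/\delta$ has compact support in $\K_1$, its balayage is at most $(1-\delta)\nu$, and it tends to $\mu$ as $\delta\to0$. Approximate it by symmetric atomic measures supported in a fixed compact subset of $\K_1$. By \eqref{hm} the densities of their balayages converge uniformly, so these measures eventually belong to $\gA$.

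ii) By \eqref{Green}, the left side of \eqref{contour} is at most $2\ka(k)b(k)$, where
$$
b(k)=\frac2\pi\max(\xi,\eta)\int\frac{\Im v^2}{|k^2-v^2|^2}\,d\alpha(v).
$$
This function is continuous on $\Kb\setminus\supp\alpha$ and tends to zero at infinity. On $\pa\K_1$ it is the density of $\Bal\alpha$. So $b<1$ outside a compact subset of $\K_1$, and we take for $\Gamma$ the boundary of a square in $\K_1$ containing this subset and $\supp\alpha$ in its interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2} i)]
Convergence of positive Radon measures on $\Kb$ is given by a separable metric. By Lemma~\ref{LA} there is a sequence $\alpha_n=\sum_jc_{nj}\delta_{v_{nj}}\in\gA$ such that each $\mu\in\gM$ is the limit of a subsequence. Let $\Gamma_n$ and $c_n$ be as in \eqref{contour}, and let $k_0,\delta_0$ be as in Proposition~\ref{P}. For a number $r_n$, to be chosen, put $m_{nj}=\lfloor r_nc_{nj}/\pi\rfloor$ and
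$$
B_n(z)=\prod_j\Big(\frac{1-z^2/(r_nv_{nj})^2}{1-z^2/(r_n\bar v_{nj})^2}\Big)^{m_{nj}},\qquad
\alpha_n'=\frac\pi{r_n}\sum_jm_{nj}\,\delta_{v_{nj}+k_0/r_n}.
$$
The function $B_n$ is symmetric, $|B_n|\le1$ on $\Kb$, and $|B_n(z)|\to1$ as $z\to\infty$. As $r_n\to\infty$, we have $B_n\to1$ uniformly on bounded sets and $\alpha_n'\to\alpha_n$. By \eqref{contour},
\begin{equation}\label{Bn}
|B_n(z)|\ge e^{-2\ka(z)+c_nr_n},\qquad z\in r_n\Gamma_n .
\end{equation}

We choose $r_n\ge n$ inductively so large that the following conditions hold.
\begin{itemize}
\item The square bounded by $r_n\Gamma_n$ lies in $\{\ka\ge1\}$ and outside a disc $\Omega_n\supset\{|z|\le n\}$ containing the earlier squares.
\item $|B_n-1|\le2^{-n-1}$ on $\Omega_n$, and $\prod_{m<n}|B_m|\ge\frac12$ on $r_n\Gamma_n$.
\item The distance from $\alpha_n'$ to $\alpha_n$ is at most $1/n$.
\item $C_nr_n^9e^{-c_nr_n}\le2^{-n}\delta_0$, where $C_n$ is the constant in \eqref{hn} below, which depends only on $\Gamma_n$.
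\end{itemize}
Then $B=\prod B_n$ converges locally uniformly on $\Kb$, and $|B|\ge\frac14|B_n|$ on $r_n\Gamma_n$.

For $E\in\cY$ let $h_n$ be the sum of the principal parts of $E/B$ at the points $r_nv_{nj}$. It is a symmetric rational function. Outside the $n$-th square,
$$
h_n(z)=\frac1{2\pi i}\oint_{r_n\Gamma_n}\frac{E(\zeta)\,d\zeta}{B(\zeta)(z-\zeta)} .
$$
The contour is at distance at least $1$ from $\pa\K_1$. So \eqref{Bn} gives
\begin{equation}\label{hn}
\sup_{\pa\K_1}|h_n|+\|h_n|_{\R_+}\|\le C_nr_n^9e^{-c_nr_n}\|E\|_\cY .
\end{equation}
The function $Bh_n$ is analytic in $\K_1$ and tends to zero at infinity. By the maximum principle the series $\Pi E=\sum_nBh_n$ converges uniformly on $\Kb$. It defines a linear operator $\Pi:\cY\to\cX$ with $\|\Pi\|\le\delta_0$. By construction, $E-\Pi E$ vanishes at $r_nv_{nj}$ to order at least $m_{nj}$.

Now apply Proposition~\ref{P} with $f=0$. We obtain a pair $(p,q)\in\cH(1)$ for which $D$ vanishes at $-k_0-r_nv_{nj}$ to order at least $m_{nj}$. Thus $\mu_{r_n}\ge\alpha_n'$ for all $n$.

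Let $\mu\in\gM$ and take a subsequence along which $\alpha_n\to\mu$. By Theorem~\ref{T1} ii) we may assume that $\mu_{r_n}\to\mu'\in\gM$. Then $\mu'-\mu$ is a positive measure with zero balayage, so $\mu'=\mu$. Hence $\Lim(p,q)=\gM$.

Finally, along this subsequence we apply \eqref{Nmu} with the radii $(1\pm\delta)r_n$ and let $\delta\to0$. This gives
$$
\limsup_{r\to\infty}\frac{\pi\cN(r)}r\ge2+\mu(|k|\le1),\qquad
\liminf_{r\to\infty}\frac{\pi\cN(r)}r\le2+\mu(|k|<1)
$$
for every $\mu\in\gM$. Lemma~\ref{LM} i) and \eqref{bounds} complete the proof.
\end{proof}

\section{The Weyl law and proof of Theorem~\ref{T3}}

\subsection{A criterion}
In this section $k=(1+i)\ka$ and $\ka\to+\infty$. The kernel $R_0$ is then real, and $\wt s_2$ is the complex conjugate of $\wt s_1$. Hence $A_{22}=\ol{A_{11}}$, and $A_{12}$ and $\det A$ are real.

\begin{lemma}\label{LW}
Let $(p,q)\in\cH(\g)$ and let $|\det A|\ge e^{-o(\ka)}$ along the sequence $\ka=2^n$. Then $\mu_r\to\nu$ and \eqref{Weyl} holds.
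\end{lemma}

\begin{proof}
Take a subsequence as in Lemma~\ref{Lu}. We may assume that $2^{n(r)}/r\to\ka_*\in[1,2]$ for suitable integers $n(r)$. By \eqref{DA} and (A), $w((1+i)\ka_*)\ge0$. The function $w\le0$ is subharmonic in $\K_1$, so it vanishes there. By \eqref{Dw}, $\mu=\nu$. Now \eqref{Nmu} gives \eqref{Weyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
i) Under the sign condition,
$$
\|f\|_V^2:=\int(2|p||f'|^2+|q||f|^2)\,dx=\pm V[\bar f,f]
$$
with a fixed sign. By the Schwarz inequality, $\|R_0Vf\|_V\le C|k|^{-1}\|f\|_V$. Hence
$$
\pm V[\bar f,(I+R_0V)^{-1}f]\ge\tfrac12\|f\|_V^2
$$
for large $\ka$. For $f=c_1\wt s_1+c_2\wt s_2$ the left side is a Hermitian form in $(c_1,c_2)$ whose determinant is $-\det A$.

Let $|c_1|^2+|c_2|^2=1$ and $0<\delta<\g$. For $0\le t\le\delta$ we have $f=e^{-\ka t}(c_1e^{i\ka t}+c_2e^{-i\ka t}+o(1))$. The same formula holds for $f'/|k|$, with each $c_j$ multiplied by a unimodular constant. By the Riemann-Lebesgue lemma,
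$$
\|f\|_V^2\ge\tfrac12e^{-2\delta\ka}\int_{\g-\delta}^\g(|p|+|q|)\,dx
$$
for large $\ka$, uniformly in $c_1,c_2$. The integral is positive. So $|\det A|\ge c_\delta e^{-4\delta\ka}$ for each $\delta$, and Lemma~\ref{LW} applies.

ii) The perturbed pair belongs to $\cH(\g)$ for all but at most one $\alpha$. Fix $M>0$. The following estimates are uniform in $|\alpha|\le M$. We have
$$
\pa_\alpha A_{ij}=\int_0^\g\wt\vp_i\wt\vp_j\,dt,\qquad
\pa_\alpha\wt\vp_j=-(I+R_0V)^{-1}R_0({\bf 1}_{[0,\g]}\wt\vp_j).
$$
By \eqref{est}, $\|\wt\vp_j-\wt s_j\|_{[\ka]}=O(\ka^{-1})$ and $\|\pa_\alpha\wt\vp_j\|_{[\ka]}=O(\ka^{-3})$. Therefore
$$
A_{ij}=o(\ka^2),\qquad\pa_\alpha A_{ij}=\tau_{ij}^{-1}+O(\ka^{-2}),\qquad\pa^2_\alpha A_{ij}=O(\ka^{-4}),
$$
where the first relation follows from \eqref{stilde} by dominated convergence. Since $\tau_{12}=2\ka$, the identity \eqref{tau} gives
$$
\pa_\alpha^2\det A=2\det(\pa_\alpha A)+o(\ka^{-2})=-\frac{1+o(1)}{4\ka^2}.
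$$
So the set of $\alpha\in[-M,M]$ with $|\det A|\le\ka^{-4}$ consists of at most two intervals of length $O(\ka^{-1})$. The points which belong to these sets for infinitely many $\ka=2^n$ form a set of Hausdorff dimension zero. Lemma~\ref{LW} applies to the remaining $\alpha$.
\end{proof}

\subsection{Further discussion}
Two questions are not settled here. First, the sharp constant $\gm$ is identified as the value of the extremal problem \eqref{defm}, and we have no closed formula for it. Second, the coefficients in Theorem~\ref{T2} have finite smoothness, with a jump of $q$ at $\g$. We do not know whether \eqref{Weyl} can fail for $p,q\in C_0^\infty(\R_+)$. Theorems~\ref{T1} and~\ref{T3} do apply to such coefficients.

\end{document}
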